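\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm d}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\ave}[1]{\left\langle #1\right\rangle}
\newcommand{\pp}[1]{{}^{\perp}#1}
\newcommand{\bx}{\bar x}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\fe}{f^{\eps}}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\title{A short derivation of the gyroaveraged\\ Fokker-Planck-Landau operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

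\begin{document}
\maketitle

\begin{abstract}
Bostan and Caldini computed the gyroaverage of the Fokker-Planck-Landau
operator in the finite Larmor radius regime and expressed it through four
vector fields. We give a short proof of their formula and of the resulting
limit model. The Landau projection is a sum of two squares, and two crossing
Larmor circles meet at two points. The four fields are the even and odd parts
of the two Landau directions under the exchange of these points. The balance
laws and the entropy inequality follow from the same observation.
\end{abstract}

\section{Introduction}

In a magnetically confined plasma, particles turn around the field lines much
faster than they drift or collide. Reduced models remove this rotation by
averaging. Collisions take place at the position of the particles, not at the
centers of their orbits. So when the density varies on the scale of the Larmor
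radius, averaging changes the form of the collision operator.

We consider particles of mass $m$ and charge $q\ne0$ in the magnetic field
$(0,0,B/\eps)$, $B>0$, and in a given electric field $E=-\nabla_x\phi$, with
$\phi\in W^{2,\infty}_\loc(\R^3)$. We write $\omega=qB/m$, $\bx=(x_1,x_2)$,
$\bv=(v_1,v_2)$, $\pp\bv=(v_2,-v_1)$ and $\R_+=[0,\infty)$. In the finite
Larmor radius scaling the density solves
\begin{equation}\label{kin}
\partial_t\fe+\frac1\eps\T\fe+v_3\partial_{x_3}\fe+\frac qm E\cdot\nabla_v\fe
=Q(\fe,\fe),\qquad \fe(0)=\fin,
\end{equation}
where $\T=\bv\cdot\nabla_{\bx}+\omega\,\pp\bv\cdot\nabla_{\bv}$. The
Fokker-Planck-Landau operator is $Q(f,f)=\dv_vJ(f)$, with
\[
J(f)=\int_{\R^3}\sigma(|v-v'|)\,S(v-v')
\bigl\{f(x,v')\nabla_vf(x,v)-f(x,v)\nabla_{v'}f(x,v')\bigr\}\,\md v' .
\]
Here $\sigma\ge0$ is a Borel function and $S(w)=I-w\otimes w/|w|^2$. The flow
of $\T$ is periodic, and $\ave{\cdot}$ denotes the mean over one period. A
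function is called \emph{invariant} if it belongs to $\ker\T$.

For the collisionless limit we refer to \cite{FS,Bos09}. Gyroaveraged forms of
the linearized Landau operator are given in \cite{LE,PE}. Brizard \cite{Bri}
transformed velocity derivatives to guiding-center variables by means of
Poisson brackets. Burby, Brizard and Qin \cite{BBQ} wrote the nonlinear
operator in this way for general fields, with a Dirac mass that places the two
particles at the same point; see also \cite{HBP}. These nonlinear formulations
leave the gyroangle integrals unevaluated. For a uniform field, Bostan and
Caldini \cite{BC} obtained a fully explicit average. Their work was published
in \cite{BC1,BC2}, and equilibria and fluid limits were then studied in
\cite{Bos16,BF}. Our purpose is to give a simpler proof of the main result of
\cite{BC}, which we now state.

The quantities
\[
y=\omega\bx+\pp\bv,\qquad x_3,\qquad r=|\bv|,\qquad v_3
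\]
are invariant. A \emph{pair} consists of two points $(x,v)$, $(x',v')$ with
$x_3'=x_3$. A prime indicates that the two points have been exchanged; for
instance $f'=f(x',v')$. We set
\[
z=y-y',\qquad u=v_3-v_3',\qquad \rho=\sqrt{|z|^2+u^2},\qquad
\sigma=\sigma(\rho).
\]
The two Larmor circles cross when $|r-r'|<|z|<r+r'$. In that case we define
$\varphi\in(0,\pi)$ by $|z|^2=r^2+r'^2-2rr'\cos\varphi$, and
\[
c=\frac{r-r'\cos\varphi}{|z|},\qquad s=\frac{r'\sin\varphi}{|z|},
\]
\[
\chi=\frac1{\pi^2\sqrt{|z|^2-(r-r')^2}\sqrt{(r+r')^2-|z|^2}}
=\frac1{2\pi^2rr'\sin\varphi}.
\]
Otherwise $\chi=0$. Notice that $c^2+s^2=1$. No derivative in $x_3$ occurs in
the collision term, so we use vectors of $\R^2\times\R^2\times\R$ and
\[
\nabla=(\omega^{-1}\nabla_{\bx},\nabla_{\bv},\partial_{v_3}),\qquad
\dv=\nabla\cdot\;,\qquad
\Theta=\frac{(\bv,\pp\bv,0)}r,\qquad N=\frac{(\pp\bv,-\bv,0)}r .
\]
The four fields and the four signs are
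\begin{equation}\label{fields}
\begin{aligned}
\zeta^1&=\frac{su}\rho\,\Theta,
&\zeta^2&=c\,\Theta+\Bigl(\frac{\pp z}{|z|},0,0\Bigr),
&\kappa_1&=\kappa_2=-1,\\
\zeta^3&=s\,N,\qquad
&\zeta^4&=-\frac{cu}\rho\,N+\frac1\rho\Bigl(u\frac z{|z|},0,-|z|\Bigr),\qquad
&\kappa_3&=\kappa_4=1.
\end{aligned}
\end{equation}
The averaged operator is
\begin{equation}\label{Qave}
\ave Q(f,f)=\omega^2\dv\int_{\R^2}\!\int_{\R^3}\sigma\chi\,
\bigl\{f'A^+\nabla f-fA^-\nabla'f'\bigr\}\,\md v'\md\bx',
\end{equation}
\[
A^+=\sum_{i=1}^4\zeta^i\otimes\zeta^i,\qquad
A^-=\sum_{i=1}^4\kappa_i\,\zeta^i\otimes(\zeta^i)' .
\]
The fields $\xi^i$ of \cite{BC} are $\sqrt{\sigma\chi}\,\zeta^i$, with a zero
$x_3$ entry inserted, and the signs $\eps_i$ there are our $\kappa_i$.

We call $f$ \emph{admissible} if $f$, $\nabla f$ and
\begin{equation}\label{adm}
\int_{\R^3}\sigma(|v-v'|)\bigl\{|f(x,v')|\,|\nabla f(x,v)|
+|f(x,v)|\,|\nabla f(x,v')|\bigr\}\,\md v'
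\end{equation}
are locally integrable on $\R^6$, or on $\R_+\times\R^6$ if $f$ depends on
time.

\begin{thm}[{\cite[Theorem 1.3 and Proposition 5.9]{BC}}]\label{main}
\leavevmode
\begin{enumerate}
\item If $f$ is admissible and invariant, then the integral in \eqref{Qave}
converges absolutely almost everywhere, it is locally integrable, and
\[
\ave{Q(f,f)}=\ave Q(f,f)
\]
in the sense of distributions.
\item Let $\fin\in L^1_\loc(\R^6)$ and let $\fe$ be weak solutions of
\eqref{kin}. Assume that they have an admissible limit $f$, in the sense that
\begin{equation}\label{H}
\fe\rightharpoonup f,\qquad J(\fe)\rightharpoonup J(f)\qquad(\eps\searrow0)
\end{equation}
against all functions of $C_c(\R_+\times\R^6)$. Then $\T f=0$, and $f$ is a
weak solution of
\begin{equation}\label{lim}
\partial_tf+\frac{\ave{\pp\bar E}}B\cdot\nabla_{\bx}f+v_3\partial_{x_3}f
+\frac qm\ave{E_3}\partial_{v_3}f=\ave Q(f,f),\qquad f(0)=\ave\fin .
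\end{equation}
\end{enumerate}
\end{thm}

The second statement covers the data of \cite{BC}, which are nonnegative with
$(1+|\ln\fin|)\fin\in L^1$. In \cite{BC} it is presented as a formal result,
obtained by inserting $\fe=f+\eps f^1+\cdots$ in \eqref{kin}. Condition
\eqref{H} is the leading order of that expansion, and we use nothing more of
it. Like \cite{BC}, we neither construct the solutions $\fe$ nor deduce their
convergence from assumptions on $\fin$. Remark \ref{suff} gives a sufficient
condition for \eqref{H}. Remark \ref{counter} shows that the statement would
be false if the limit were only understood as a weak limit of $\fe$.

The proof in \cite{BC} starts from a commutation formula for the divergence
and from three averaging formulae, for scalar, vector and matrix convolutions.
A list of scalar, vector and matrix averages is then evaluated. The matrices
$A^+$ and $A^-$ are assembled from it separately, block by block, and the four
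fields appear at the end by completing squares. We know of no other derivation
of \eqref{Qave}. Here we split the Landau projection into two squares
\emph{before} averaging. One vector identity, Lemma \ref{frame}, then produces
the fields and the signs for both matrices, and only one scalar has to be
averaged.

Lemma \ref{frame} and this use of it are the new points. The other ingredients
are known, and we prove them in the form that we need. The coordinates of
Section \ref{S2} and the decomposition \eqref{dec} of a velocity derivative
are used in \cite{BC}. Lemma \ref{two} is a variant of the scalar formula
\cite[Proposition 4.2]{BC}, with a shorter proof. Testing the collision
operator against functions independent of the gyroangle is customary in
gyrokinetics, see \cite{BBQ} and \cite[Section 3.2]{Hir}.

Section \ref{S2} introduces the average and treats the transport terms.
Section \ref{S3} averages an integral over velocities. Theorem \ref{main} and
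the physical properties of $\ave Q$ are proved in Section \ref{S4}. The
appendix, which is not needed for Theorem \ref{main}, recovers the two linear
models of \cite{BC}.

\section{The average operator and the transport terms}\label{S2}

Write $\bv=r(\cos\alpha,\sin\alpha)$. Outside the null set $\{r=0\}$ we use
the coordinates $(y,x_3,r,\alpha,v_3)$, in which
\[
\md x\,\md v=\omega^{-2}r\,\md y\,\md x_3\,\md r\,\md\alpha\,\md v_3,\qquad
\T=-\omega\,\partial_\alpha,\qquad
\ave g=\frac1{2\pi}\int_0^{2\pi}g\,\md\alpha .
\]
Thus invariant means independent of $\alpha$. The flow of $\T$ is linear,
periodic and measure preserving. Hence the average preserves
$C_c^\infty(\R^6)$ and $L^1_\loc(\R^6)$, and it is symmetric. It extends to
distributions by $(\ave U,\psi)=(U,\ave\psi)$.

Applying $\Theta\cdot\nabla$ and $N\cdot\nabla$ to $y$, $r$ and $\alpha$, we
find
\begin{equation}\label{der}
\Theta\cdot\nabla=-\frac1r\,\partial_\alpha,\qquad
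N\cdot\nabla=-\partial_r,\qquad
(\bar p,0,p_3)\cdot\nabla=\bar p\cdot\nabla_y+p_3\partial_{v_3}.
\end{equation}
Expanding $\bar p$ and $\pp\bar p$ in the orthonormal basis $\bv/r$,
$\pp\bv/r$ gives, for every $p=(\bar p,p_3)\in\R^3$,
\begin{equation}\label{dec}
(0,p)=\frac{\bar p\cdot\pp\bv}r\,\Theta-\frac{\bar p\cdot\bv}r\,N
+(\pp\bar p,0,p_3).
\end{equation}
The left side is the vector for which $(0,p)\cdot\nabla=p\cdot\nabla_v$.

Let $D$ be a combination of $\nabla_y,\partial_{x_3},\partial_r,
\partial_\alpha,\partial_{v_3}$ with coefficients independent of $\alpha$. It
maps invariant functions to invariant functions and commutes with the average.
Therefore, for invariant $g$ and smooth $\psi$ with $g\,D\psi$ integrable,
\begin{equation}\label{comm}
\int_{\R^6}g\,D\!\ave\psi\,\md x\md v=\int_{\R^6}g\ave{D\psi}\md x\md v
=\int_{\R^6}g\,D\psi\,\md x\md v .
\end{equation}

The passage to the limit does not depend on the collision operator. Set
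\[
\A=v_3\partial_{x_3}+\frac qmE\cdot\nabla_v,\qquad
\Ab=\frac{\ave{\pp\bar E}}B\cdot\nabla_{\bx}+v_3\partial_{x_3}
+\frac qm\ave{E_3}\partial_{v_3}.
\]
The field $\Ab$ is divergence free, because
$\dv_{\bx}\langle\pp\bar E\rangle=\langle\dv_{\bx}\pp\bar E\rangle=0$ and
$\ave{E_3}$ does not depend on $v_3$. A locally integrable $\fe$ is a weak
solution with right side $U^\eps$ and datum $\fin$ if, for all
$\psi\in C_c^\infty(\R_+\times\R^6)$,
\begin{equation}\label{weak}
\int\fe\,(\partial_t+\eps^{-1}\T+\A)\psi\,\md t\md x\md v
+\int\fin\psi(0)\,\md x\md v+(U^\eps,\psi)=0 .
\end{equation}
For \eqref{kin}, it is understood that $J(\fe)$ is locally integrable and that
$(U^\eps,\psi)=-\int J(\fe)\cdot\nabla_v\psi$.

\begin{pro}\label{transport}
Assume \eqref{weak}. Suppose that $\fe\rightharpoonup f\in L^1_\loc$ against
$C_c(\R_+\times\R^6)$ and that $(U^\eps,\psi)\to(U,\psi)$ for every test
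function $\psi$. Then $\T f=0$, and $f$ is a weak solution of
$\partial_tf+\Ab f=\ave U$, $f(0)=\ave\fin$.
\end{pro}

\begin{proof}
Multiplying \eqref{weak} by $\eps$ and letting $\eps\searrow0$ gives $\T f=0$.
With the test function $\ave\psi$ the singular term disappears, and in the
limit
\[
\int f\,(\partial_t+\A)\ave\psi+\int\ave\fin\psi(0)+(\ave U,\psi)=0 .
\]
By \eqref{der} and \eqref{dec}, an invariant function $g$ satisfies
\[
E\cdot\nabla_vg=\pp\bar E\cdot\nabla_yg+\frac{\bar E\cdot\bv}r\,\partial_rg
+E_3\partial_{v_3}g .
\]
Now $\bar E\cdot\bv=-\T\phi$ has zero average and
$\frac qm\nabla_y=\frac1B\nabla_{\bx}$, so $\ave{\A g}=\Ab g$. Since $f$ is
invariant, this and \eqref{comm} give
\[
\int f\,(\partial_t+\A)\ave\psi=\int f\,(\partial_t+\Ab)\ave\psi
=\int f\,(\partial_t+\Ab)\psi .\qedhere
\]
\end{proof}

\section{Average and integration in velocity}\label{S3}

A function of a pair is called invariant if it depends on neither $\alpha$ nor
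$\alpha'$. Examples are $z,u,\rho,c,s,\sigma$ and $\chi$. A \emph{collision}
is a pair with $x'=x$ and with $\bv,\bv'$ linearly independent; the last
condition only removes a null set. At a collision,
\begin{equation}\label{coll}
z=\pp(\bv-\bv'),\qquad \rho=|v-v'|,\qquad \bv\cdot\bv'=rr'\cos\varphi,\qquad
\bv\cdot\pp\bv'=\eta\,rr'\sin\varphi,
\end{equation}
where $\eta=\operatorname{sgn}\sin(\alpha'-\alpha)$. The sign $\eta$ tells at
which of their two intersection points the Larmor circles meet.

\begin{lemma}\label{two}
Let $H_1$, $H_{-1}$ be nonnegative invariant Borel functions of a pair. Then
\[
\ave{\int_{\R^3}H_\eta\big|_{x'=x}\,\md v'}
=\omega^2\int_{\R^2}\!\int_{\R^3}\chi\,\frac{H_1+H_{-1}}2\,\md v'\md\bx' .
\]
The same holds for real valued functions wherever the expression with
$|H_{\pm1}|$ is finite.
\end{lemma}

\begin{proof}
Fix $y,x_3,v_3,v_3'$ and $r,r'>0$, so that $H_{\pm1}$ are functions of $z$
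alone. Consider the map $(\alpha,\alpha')\mapsto z=\pp(\bv-\bv')$. It sends
each of the two sets $\{\eta=\pm1\}$ bijectively onto the annulus
$|r-r'|<|z|<r+r'$. Indeed, $|z|$ and $\eta$ determine
$\alpha'-\alpha=\eta\varphi$, and the direction of $z$ then determines
$\alpha$. The partial derivatives of the map are $\bv$ and $-\bv'$, so its
Jacobian has absolute value $rr'\sin\varphi=1/(2\pi^2\chi)$. Therefore
\begin{equation}\label{jac}
\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}H_\eta\,\md\alpha'\md\alpha
=2\pi\int_{\R^2}\chi\,\frac{H_1+H_{-1}}2\,\md z .
\end{equation}
Integrate against $r'\md r'\md v_3'$. The left side becomes the required
average. So does the right side, since
$\omega^2\md v'\md\bx'=r'\md r'\md\alpha'\md v_3'\md y'$ and the integrand
does not depend on $\alpha'$. For real valued functions, take positive and
negative parts.
\end{proof}

\section{The Fokker-Planck-Landau operator}\label{S4}

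\subsection{The two Landau directions}

At a collision put $w=v-v'=(\bw,u)$. Then $z=\pp\bw$ and $\pp z=-\bw$. The
vectors
\[
a=\Bigl(\frac z{|z|},0\Bigr),\qquad
b=\frac1\rho\Bigl(u\frac{\bw}{|z|},-|z|\Bigr),\qquad \frac w\rho
\]
form an orthonormal basis of $\R^3$, and hence
\begin{equation}\label{split}
S(v-v')=a\otimes a+b\otimes b .
\end{equation}

\begin{lemma}\label{frame}
At every collision,
\begin{align*}
(0,a)&=\zeta^2+\eta\,\zeta^3=\kappa_2(\zeta^2)'+\eta\,\kappa_3(\zeta^3)',\\
(0,b)&=\zeta^4+\eta\,\zeta^1=\kappa_4(\zeta^4)'+\eta\,\kappa_1(\zeta^1)'.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{coll}, $\bw\cdot\bv=r|z|c$ and $\bw\cdot\pp\bv=\eta\,r|z|s$. Thus
\[
\frac{\bw}{|z|}=c\,\frac{\bv}r+\eta s\,\frac{\pp\bv}r,\qquad
\frac z{|z|}=c\,\frac{\pp\bv}r-\eta s\,\frac{\bv}r .
\]
Taking $p=a$ and $p=b$ in \eqref{dec} gives
\begin{align*}
(0,a)&=c\,\Theta+\eta s\,N+\Bigl(\frac{\pp z}{|z|},0,0\Bigr)
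=\zeta^2+\eta\,\zeta^3,\\
(0,b)&=\frac u\rho\,(\eta s\,\Theta-c\,N)
+\frac1\rho\Bigl(u\frac z{|z|},0,-|z|\Bigr)=\zeta^4+\eta\,\zeta^1 .
\end{align*}
Exchanging the two particles turns $(a,b,\eta)$ into $(-a,b,-\eta)$. The same
identities therefore give $-(0,a)=(\zeta^2)'-\eta(\zeta^3)'$ and
$(0,b)=(\zeta^4)'-\eta(\zeta^1)'$.
\end{proof}

\subsection{The averaged operator and the limit model}

\begin{proof}[Proof of Theorem \ref{main}]
1. The braces in \eqref{Qave} equal $\sum_iG_i\zeta^i$, where
\[
G_i=f'\,\zeta^i\cdot\nabla f-\kappa_i\,f\,(\zeta^i)'\cdot\nabla'f' .
\]
By \eqref{fields} and \eqref{der}, each $\zeta^i\cdot\nabla$ is a combination
of $\nabla_y,\partial_r,\partial_\alpha,\partial_{v_3}$ whose coefficients are
invariant functions of the pair. So the $G_i$ are invariant. The $\zeta^i$ are
bounded, so at a collision $\sigma|G_i|$ is at most a constant times the
integrand of \eqref{adm}. Lemma \ref{two} with $H_{\pm1}=\sigma|G_i|$ shows
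that $\iint\sigma\chi|G_i|\,\md v'\md\bx'$ is locally integrable. This proves
the convergence assertions and justifies the integrations below.

Let $\psi\in C_c^\infty(\R^6)$. The functions
$D_i=\zeta^i\cdot\nabla\!\ave\psi$ are invariant too. At a collision,
\eqref{split} and Lemma \ref{frame} give
\begin{multline*}
\nabla_v\!\ave\psi\cdot S(v-v')\bigl\{f'\nabla_vf-f\nabla_{v'}f'\bigr\}\\
=(D_2+\eta D_3)(G_2+\eta G_3)+(D_4+\eta D_1)(G_4+\eta G_1).
\end{multline*}
The mean of the right side over $\eta=\pm1$ is $\sum_iD_iG_i$. Hence Lemma
\ref{two} yields
\begin{align*}
(\ave{Q(f,f)},\psi)
&=-\int_{\R^6}\bigl\langle J(f)\cdot\nabla_v\!\ave\psi\bigr\rangle\,\md x\md v\\
&=-\omega^2\sum_{i=1}^4\int_{\R^6}\!\int_{\R^2}\!\int_{\R^3}
\sigma\chi\,G_i\;\zeta^i\cdot\nabla\!\ave\psi\,\md v'\md\bx'\,\md x\md v .
\end{align*}
For fixed $(\bx',v')$, apply \eqref{comm} with $g=\sigma\chi G_i$ and
$D=\zeta^i\cdot\nabla$. It replaces $\ave\psi$ by $\psi$ in the last line,
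which becomes $(\ave Q(f,f),\psi)$.

2. By \eqref{H}, Proposition \ref{transport} applies with
$U^\eps=Q(\fe,\fe)$ and $U=Q(f,f)$. For almost every $t$ the function $f(t)$
is admissible and invariant. Part 1, integrated in time, gives
$\ave U=\ave Q(f,f)$.
\end{proof}

\begin{remark}\label{suff}
Assume that, for some $k\ge0$,
\begin{equation}\label{growth}
\int_{\R^3}\sigma(|w|)(1+|w|)^{-k}\,\md w<\infty .
\end{equation}
This includes the Coulomb case $\sigma(\rho)=1/\rho$. Let $L^2_k$ have the
norm $\|(1+|v|)^kg\|_{L^2}$. Since $1+|v-v'|\le(1+|v|)(1+|v'|)$, Young's
inequality gives
\[
\int_{\R^3}\!\int_{\R^3}\sigma(|v-v'|)\,|g(v)|\,|h(v')|\,\md v'\md v
\le C\|g\|_{L^2_k}\|h\|_{L^2_k}.
\]
Suppose that $\fe\to f$ strongly in $L^2_\loc(\R_+\times\R^3_x;L^2_k)$ and
that $\nabla\fe$ is bounded in this space. Then $\nabla\fe$ converges weakly
to $\nabla f$, and $f$ is admissible. The flux $J(\fe)$ is a continuous
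bilinear function of $\fe$ and $\nabla\fe$ with values in $L^1_\loc$, so
\eqref{H} holds.
\end{remark}

\begin{remark}\label{counter}
The convergence of the fluxes cannot be dropped from \eqref{H}. Let $\sigma>0$
satisfy \eqref{growth}, take $\frac qm\phi=x_3^2/2$, and set
\[
\fe=g\,e^{r\cos(\alpha+\omega t/\eps)},\qquad
g=e^{-|y|^2-r^2-2v_3^2-2x_3^2}.
\]
At fixed $(t,x)$, $\ln\fe+2|v|^2$ is affine in $v$, so $Q(\fe,\fe)=0$. Both
$\partial_t+\eps^{-1}\T$ and $\A=v_3\partial_{x_3}-x_3\partial_{v_3}$
annihilate $\fe$. Thus $\fe$ solves \eqref{kin}, with a Gaussian datum
independent of $\eps$. Its weak limit is $f=\ave\fin=g\,e^h$, where
$h(v)=\ln\ave{e^{r\cos\alpha}}$, and the left side of \eqref{lim} vanishes.
The right side does not. Indeed $\ln f$ is invariant, so the usual entropy
identity gives
\begin{multline*}
\int\ln f\,\ave{Q(f,f)}\md x\md v\\
=-\frac12\int\sigma ff'\big|_{x'=x}\,
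\bigl|S(v-v')\bigl(\nabla_vh(v)-\nabla_vh(v')\bigr)\bigr|^2\md v'\md v\md x .
\end{multline*}
This is negative, because $\nabla_vh(0)=0$ and $\nabla_vh(v)$ is not parallel
to $v$ when $rv_3\ne0$. Here $\T\fin\neq0$, a situation that the expansion
$\fe=f+\eps f^1+\cdots$ excludes if it is to hold at $t=0$.
\end{remark}

\subsection{Balance laws and entropy}

Formula \eqref{Qave} also makes sense when $f$ is not invariant. The following
properties are established in \cite[Section 5.2]{BC}. As usual, the integrals
are understood after an integration by parts.

\begin{pro}
Assume \eqref{growth}. Let $f>0$ be a Schwartz function such that
$\nabla\ln f$ has polynomial growth. For every $x_3$,
\[
\int_{\R^2}\!\int_{\R^3}\ln f\,\ave Q(f,f)\,\md v\md\bx\le0,\qquad
\int_{\R^2}\!\int_{\R^3}\psi\,\ave Q(f,f)\,\md v\md\bx=0
\]
for $\psi\in\{1,\,y_1,\,y_2,\,v_3,\,|v|^2,\,|y|^2-r^2\}$. If $f$ is invariant,
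one may also take $\psi=v_1,v_2$.
\end{pro}

\begin{proof}
All integrals converge by Lemma \ref{two}, since $f$ and $\nabla f$ are
bounded by the invariant functions $C_n(1+|y|+|v|)^{-n}$. Put
$\Delta_i\psi=\zeta^i\cdot\nabla\psi-\kappa_i(\zeta^i)'\cdot\nabla'\psi'$.
Then $G_i=ff'\Delta_i\ln f$ and $G_i'=-\kappa_iG_i$, while $\sigma\chi$ is
symmetric. Exchanging the particles gives
\[
\iint\psi\,\ave Q(f,f)\,\md v\md\bx=-\frac{\omega^2}2\sum_{i=1}^4
\int\sigma\chi\,ff'\,(\Delta_i\ln f)(\Delta_i\psi)\,\md v'\md\bx'\md v\md\bx .
\]
The choice $\psi=\ln f$ proves the inequality.

Each of the six listed functions is invariant and, at fixed $x$, is a
combination of $1$, $v$ and $|v|^2$. At a collision,
$\nabla_v\psi-\nabla_{v'}\psi'$ is therefore orthogonal to $a$ and $b$. By
Lemma \ref{frame},
\[
\Delta_2\psi+\eta\Delta_3\psi=\Delta_4\psi+\eta\Delta_1\psi=0 .
\]
The $\Delta_i\psi$ are invariant. By the proof of Lemma \ref{two}, any pair
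with $\chi>0$ can be turned into a collision of either sign $\eta$ by changing
$\alpha$ and $\alpha'$. Hence all $\Delta_i\psi$ vanish. Finally, if $f$ is
invariant, \eqref{comm} at fixed $x_3$ allows us to replace $\psi$ by
$\ave\psi$, and $\ave{\bv}=0$.
\end{proof}

\appendix
\section{The linear collision operators}

We recover \cite[Theorems 1.1 and 1.2]{BC}. Let $\tau,\theta>0$ and
$M(v)=(2\pi\theta/m)^{-3/2}e^{-m|v|^2/2\theta}$. The function $M$ is
invariant.

\begin{pro}
Let $\sigma$ be bounded and $\phi\in W^{2,\infty}(\R^3)$. Replace $Q$ in
\eqref{kin} by
\[
Q_Bf=\frac1\tau\int_{\R^3}\sigma(|v-v'|)\{M(v)f(x,v')-M(v')f(x,v)\}\,\md v' .
\]
If the weak solutions $\fe$ are bounded in
$L^\infty(\R_+;L^2(M^{-1}\md x\md v))$, then they converge weakly $\star$ to
the unique weak solution in this space of
\[
\partial_tf+\Ab f=\ave{Q_B}f:=\frac{\omega^2}\tau\int_{\R^2}\!\int_{\R^3}
\sigma\chi\,\{Mf'-M'f\}\,\md v'\md\bx',\qquad f(0)=\ave\fin .
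\]
\end{pro}

\begin{proof}
By the Cauchy-Schwarz inequality, $Q_B$ is bounded on $L^2(M^{-1}\md x\md v)$.
So Proposition \ref{transport} applies to every weak $\star$ limit point $f$,
with $U=Q_Bf$. Lemma \ref{two} with $H_{\pm1}=\sigma\{Mf'-M'f\}/\tau$ gives
$\ave U=\ave{Q_B}f$.

We prove uniqueness in the larger space $L^\infty(\R_+;L^2_2(\R^6))$. The
field $\Ab$ is Lipschitz and divergence free, and its flow changes $v$ by
$O(t)$. Its transport group is therefore bounded on $L^2_2$ for bounded times.
Taking $H_{\pm1}=1$ in \eqref{jac} gives $\int\chi\,\md z=1$, so by Young's
inequality in $\bx$,
\[
\|\ave{Q_B}f(\cdot,v)\|_{L^2_x}\le
CM(v)\int_{\R^3}\|f(\cdot,v')\|_{L^2_x}\,\md v'+C\|f(\cdot,v)\|_{L^2_x}.
\]
Since $(1+|v|)^{-2}\in L^2(\R^3)$, the operator $\ave{Q_B}$ is bounded on
$L^2_2$. Duhamel's formula and Gronwall's lemma give uniqueness, and hence the
convergence of the whole family.
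\end{proof}

\begin{pro}
Replace $Q$ in \eqref{kin} by
$Q_{FP}f=\frac\theta{m\tau}\dv_v\{M\nabla_v(f/M)\}$. If weak solutions $\fe$
converge to $f$ against $C_c(\R_+\times\R^6)$, with $f$ and $\nabla f$ locally
integrable, then $f(0)=\ave\fin$ and
\[
\partial_tf+\Ab f=\frac\theta{m\tau}\dv\Bigl\{M\mathcal L\,\nabla\frac fM\Bigr\},
\qquad
\mathcal L=\begin{pmatrix}2I_2&-\mathcal E&0\\ \mathcal E&I_2&0\\0&0&1\end{pmatrix},
\qquad
\mathcal E=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
\end{pro}

\begin{proof}
The operator $Q_{FP}$ is linear with smooth coefficients, so Proposition
\ref{transport} applies with $U=Q_{FP}f$. By \eqref{der} and \eqref{dec},
invariant functions satisfy
$\nabla_{\bv}g=-\pp\nabla_yg+(\bv/r)\,\partial_rg$. Since $\ave{\bv}=0$, for
$g=f/M$ we get
\[
\bigl\langle\nabla_vg\cdot\nabla_v\!\ave\psi\bigr\rangle
=\nabla_yg\cdot\nabla_y\!\ave\psi+\partial_rg\,\partial_r\!\ave\psi
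+\partial_{v_3}g\,\partial_{v_3}\!\ave\psi .
\]
Multiply by $M$, integrate, and replace $\ave\psi$ by $\psi$ using
\eqref{comm}. The result is $\int M\mathcal L\nabla g\cdot\nabla\psi$, because
$\mathcal L=\operatorname{diag}(I_2,0,1)+N\otimes N+\Theta\otimes\Theta$ and
$\Theta\cdot\nabla g=0$.
\end{proof}

\end{document}
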